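\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\def\A{\mathbb{A}}\def\E{\mathbb{E}}\def\F{\mathbb{F}}\def\H{\mathbb{H}}
\def\I{\mathbb{I}}\def\L{\mathbb{L}}\def\M{\mathbb{M}}\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\S{\mathbb{S}}
\def\Ec{\mathcal{E}}\def\Fc{\mathcal{F}}\def\Pc{\mathcal{P}}
\def\Tc{\mathcal{T}}\def\Yc{\mathcal{Y}}\def\Zc{\mathcal{Z}}
\def\eps{\varepsilon}\def\1{\mathbf{1}}\def\Var{\mathrm{Var}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator*{\einf}{ess\,inf}

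\title{Representation of nonlinear kernels without domination\\ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study families of nonlinear conditional expectations which are time--consistent, strictly monotone and translation invariant. Such a family is known to come from a backward stochastic differential equation (BSDE) when it is dominated by a suitable BSDE, and convex families can be handled by duality. We show that neither domination nor convexity is needed. On an arbitrary filtered probability space, continuity along monotone sequences already implies that the family is the solution operator of a well--posed BSDE. The generator is unique, local and continuous, and its growth is automatically at most quadratic, after localisation. In a Brownian filtration this gives a one--to--one correspondence between these nonlinear expectations and the generators with the strict comparison property. We also obtain a Doob--Meyer decomposition without domination, and a second order BSDE decomposition for processes which are super--martingales for a non--dominated family of such kernels.
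\end{abstract}

\section{Introduction}

A nonlinear kernel assigns to a payoff $\xi$ and a date $t$ a value $\Ec_t[\xi]$, known at time $t$, in such a way that the tower property holds. Dynamic programming rests on this property, so kernels are the natural criteria in stochastic control. In continuous time the basic examples are the $g-$expectations of Peng \cite{Peng97}. They are given by $\Ec_t[\xi]=Y_t$, where $(Y,Z)$ solves the BSDE of Pardoux and Peng \cite{PP}
\begin{equation}\label{eq:intro}
Y_t=\xi+\int_t^Tg_s(Z_s)\,ds-\int_t^TZ_s\cdot dW_s,\quad t\in[0,T].
\end{equation}
Possama\"i, Tan and Zhou \cite{PTZ} developed the control theory of BSDE kernels over non--dominated sets of measures, and deduced the wellposedness of second order BSDEs (2BSDEs) with measurable data. Jumps are treated by Possama\"i, Rodrigues and Saplaouras \cite{PRS}. This raises a basic question: is the restriction to BSDEs a modelling choice, or is it forced by time--consistency?

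\medskip\noindent
The question goes back to Coquet, Hu, M\'emin and Peng \cite{CHMP}, whose theorem is the justification offered in \cite{PTZ}. In a Brownian filtration, a strictly monotone and translation invariant kernel is a $g-$expectation provided that
\begin{equation}\label{eq:dom}
\Ec_0[\xi+\xi']-\Ec_0[\xi]\le\Ec_0^{\mu}[\xi'],
\end{equation}
where $\Ec^\mu$ is the $g-$expectation with generator $\mu|z|$. Later works changed the setting or the form of \eqref{eq:dom}. Peng \cite{Peng05} allowed a dependence on $y$, Royer \cite{Royer} Poisson jumps, and Cohen \cite{Cohen} general filtrations. Hu, Ma, Peng and Yao \cite{HMPY} used quadratic dominations, Zheng and Li \cite{ZL} uniformly continuous ones, and Zheng \cite{Zheng} either a locally Lipschitz domination or an absolute continuity condition. To the best of our knowledge, each of these results postulates a comparison with a known BSDE, or some It\^o structure of the kernel. For convex kernels one can use duality instead, see Delbaen, Peng and Rosazza Gianin \cite{DPR}. In that setting Delbaen, Hu and Bao \cite{DHB} related strict monotonicity to quadratic growth for deterministic generators. Without hypotheses of these kinds, we know of no result ensuring even that $t\longmapsto\Ec_t[\xi]$ is a semi--martingale.

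\medskip\noindent
Our main result, Theorem \ref{th:main} in Section \ref{sec:main}, replaces domination by the monotone convergence property
\[
\xi_n\uparrow\xi\ \text{ or }\ \xi_n\downarrow\xi\quad\Longrightarrow\quad\Ec_0[\xi_n]\longrightarrow\Ec_0[\xi].
\]
This is the nonlinear counterpart of $\sigma-$additivity. It involves no constant, no modulus and no convexity. We show that, in any filtration, it forces a strictly monotone and translation invariant kernel to be the solution operator of a BSDE. The semi--martingale property, the continuity and quadratic growth of the generator, and the wellposedness of the BSDE are all conclusions. For a linear kernel the statement reduces to Girsanov's theorem.

\medskip\noindent
In \cite{CHMP}, domination provides the down--crossing inequality and the estimates behind the penalisation method, so a different proof is needed. We first show that continuity becomes uniform along the paths after localisation. It follows that a certain exponential optimisation problem, posed over all the sub--martingales of the kernel, has a value process $R$ bounded away from $0$. The martingale optimality principle makes ${\rm e}^{CY}R$ an ordinary sub--martingale for every sub--martingale $Y$ of the kernel. This gives the semi--martingale property and the quadratic bound together. The process $R$ is modelled on the value process of exponential utility maximisation, see \cite{EK,MS}. The idea that the absence of free lunches, or a finite utility, forces the semi--martingale property is due, for linear markets, to Delbaen and Schachermayer \cite{DS}, Ankirchner and Imkeller \cite{AI}, and Larsen and \v{Z}itkovi\'c \cite{LZ}. There, positions can be rescaled and added. Here we may only switch from one process to another.

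\medskip\noindent
Section \ref{sec:g} specialises the result to Wiener--Poisson filtrations, where the generator is a function $g_t(\omega,z)$. In the Brownian case it also identifies exactly which generators occur, and shows that continuity, strict monotonicity and translation invariance are each indispensable. Section \ref{sec:2bsde} gives a nonlinear Doob--Meyer decomposition and its consequence for 2BSDEs. Payoffs are bounded throughout, and we do not treat generators depending on $y$.

\subsection*{Notations}
We write $H\bullet Y$ for the stochastic integral over $(0,\cdot]$, $Y^\tau$ for the process $Y$ stopped at $\tau$, and $\Var(B)$ for the variation process of $B$. Uniform convergence on $[0,T]$ in probability is abbreviated u.c.p. Relations between random variables hold almost surely.

\subsection{Probabilistic framework}
Let $(\Omega,\Fc_T,\F=(\Fc_t)_{0\le t\le T},\P)$ be a filtered probability space satisfying the usual conditions. Nothing else is assumed on $\F$. We write $\E_t:=\E[\,\cdot\,|\Fc_t]$, and $\P_t(B)$ for the c\`adl\`ag version of $\P(B|\Fc_t)$. The set of stopping times with values in $[0,T]$ is $\Tc$. A localising sequence is a non--decreasing sequence in $\Tc$ which is almost surely eventually equal to $T$. A predictable set is \emph{elementary} if it is a finite union of sets $(s,t]\times A$ with $A\in\Fc_s$. For such a set $S$, the integral $\1_S\bullet Y$ is a finite sum, and makes sense for any process $Y$.

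\subsection{Functional spaces}
\begin{itemize}
\item $\L^\infty_\tau$ is the space of bounded $\Fc_\tau-$measurable random variables, and $\L^\infty:=\L^\infty_T$.
\item $\M_\kappa$, for $\kappa>0$, is the set of local martingales $N$ with $N_0=0$ and $|\Delta N|\le\kappa$. We put $\M:=\bigcup_\kappa\M_\kappa$, and denote by $\br N$ the predictable bracket.
\item $\A$ is the space of predictable c\`adl\`ag processes of finite variation which vanish at $0$, and $\I\subset\A$ consists of the non--decreasing ones.
\end{itemize}
We use the following facts from \cite[Chapter I]{JS}. A semi--martingale $Y$ with $Y_0=0$ and $|\Delta Y|\le\kappa$ has a unique canonical decomposition $Y=N-B$, with $N\in\M_{2\kappa}$ and $B\in\A$. Elements of $\A$ have locally bounded variation, and Radon--Nikod\'ym densities between them can be chosen predictable. If $F$ is predictable with finite variation, then $d(FY)=F\,dY+Y_-dF$, and $[N,F]$ is a local martingale. Finally, $\br{N^n}_T\to0$ in probability implies $N^n\to0$ u.c.p.

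\subsection{Assumptions}
We are given maps $\Ec_t:\L^\infty\longrightarrow\L^\infty_t$, $t\in[0,T]$.

\begin{Assumption}\label{ass}
For all $\xi,\xi'\in\L^\infty$ and $0\le s\le t\le T$, the following hold.

\smallskip\noindent{\rm(i)} Monotonicity: if $\xi\ge\xi'$, then $\Ec_t[\xi]\ge\Ec_t[\xi']$.

\smallskip\noindent{\rm(ii)} Translation invariance: $\Ec_t[0]=0$, and $\Ec_t[\xi+\zeta]=\Ec_t[\xi]+\zeta$ for $\zeta\in\L^\infty_t$.

\smallskip\noindent{\rm(iii)} Time--consistency: $\Ec_s[\Ec_t[\xi]]=\Ec_s[\xi]$.

\smallskip\noindent{\rm(iv)} Strictness: if $\xi\ge\xi'$ and $\Ec_0[\xi]=\Ec_0[\xi']$, then $\xi=\xi'$.

\smallskip\noindent{\rm(v)} Continuity: if a monotone sequence $(\xi_n)\subset\L^\infty$ converges a.s. to $\xi$, then $\Ec_0[\xi_n]\to\Ec_0[\xi]$ a.s.
\end{Assumption}

\begin{Remark}
Conditions (i)--(iv) describe the translation invariant $\F-$expectations of \cite{CHMP}, restricted to bounded payoffs. The domination \eqref{eq:dom} makes $\Ec_0$ Lipschitz for the $\L^2$ norm, so it implies (v). The dual kernel $\Ec^*_t[\xi]:=-\Ec_t[-\xi]$ satisfies Assumption \ref{ass} whenever $\Ec$ does. Hence every statement below on sub--martingales has a counterpart for super--martingales.
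\end{Remark}

\section{Representation of nonlinear stochastic kernels}\label{sec:main}

\subsection{The representation theorem}
A general filtration has no distinguished driving martingale, so the generator is best seen as a map $G:\M\longrightarrow\A$. In \eqref{eq:intro}, it sends $\int Z\cdot dW$ to $\int g_s(Z_s)ds$. Given $\xi\in\L^\infty$, a solution of the BSDE
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_{(t,T]}dG(N)_s-\int_{(t,T]}dN_s,\quad t\in[0,T],
\end{equation}
is a pair $(Y,N)$ satisfying \eqref{eq:bsde}, where $Y$ is bounded, adapted and c\`adl\`ag, and $N\in\M$.

\begin{Theorem}\label{th:main}
Under Assumption \ref{ass}, there is a map $G:\M\longrightarrow\A$ with the following properties.

\smallskip\noindent{\rm(i)} Representation. For each $\xi\in\L^\infty$, the {\rm BSDE} \eqref{eq:bsde} has exactly one solution, and $Y_t=\Ec_t[\xi]$ for all $t$.

\smallskip\noindent{\rm(ii)} Locality. We have $G(0)=0$. If $S$ is a predictable set and $\1_S\bullet N=\1_S\bullet N'$, then $\1_S\bullet G(N)=\1_S\bullet G(N')$.

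\smallskip\noindent{\rm(iii)} Continuity. If $N^n,N\in\M_\kappa$ and $\br{N^n-N}_T\to0$ in probability, then $\Var(G(N^n)-G(N))_T\to0$ in probability.

\smallskip\noindent{\rm(iv)} Quadratic growth. For each $\kappa$ there are $A\in\I$ and a locally bounded predictable process $c\ge0$ such that
\[
d\Var(G(N))\le dA+c\,d\br N,\quad\text{for all }N\in\M_\kappa.
\]
Properties {\rm(i)} and {\rm(ii)} determine $G$ uniquely.
\end{Theorem}

\begin{Remark}
If $\Ec_t=\E^\Q[\,\cdot\,|\Fc_t]$, where $\Q\sim\P$ has density process $L$, then $G(N)=L_-^{-1}\bullet\br{N,L}$. Since the time parameter plays no quantitative role in the theorem, a deterministic time change extends it to an infinite horizon and to discrete time.
\end{Remark}

\subsection{Proof of Theorem \ref{th:main}}

Assumption \ref{ass} is in force throughout. Put $e(\xi):=\E[\Ec_0[\xi]]$. This real--valued functional is monotone and satisfies $e(0)=0$, $e(\Ec_t[\xi])=e(\xi)$, and
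\begin{equation}\label{eq:strict}
\xi\ge\xi'\ \text{ and }\ e(\xi)\le e(\xi')\quad\Longrightarrow\quad\xi=\xi'.
\end{equation}
An \emph{$\Ec-$sub--martingale} is a bounded adapted process $Y$ such that $Y_s\le\Ec_s[Y_t]$ for $s\le t$. Super--martingales and martingales are defined in the same way.

\subsubsection{Path regularisation}

\begin{Lemma}\label{lem:basic}
{\rm(i)} We have $|\Ec_t[\xi]|\le\|\xi\|_\infty$. If $\xi=\xi'$ on $A\in\Fc_t$, then $\Ec_t[\xi]=\Ec_t[\xi']$ on $A$.

\smallskip\noindent{\rm(ii)} If $(\xi_n)$ is uniformly bounded and $\xi_n\to\xi$ in probability, then $\Ec_t[\xi_n]\to\Ec_t[\xi]$ in probability, and $e(\xi_n)\to e(\xi)$.

\smallskip\noindent{\rm(iii)} If $Y,Y'$ are $\Ec-$sub--martingales and $S$ is elementary, then $\1_S\bullet Y+\1_{S^c}\bullet Y'$ is an $\Ec-$sub--martingale. In particular, so is $Y^\rho$ when $\rho\in\Tc$ takes finitely many values.
\end{Lemma}

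\begin{proof}
(i) Apply monotonicity and translation invariance to the inequalities $|\xi|\le\|\xi\|_\infty$ and $|\xi-\xi'|\le\|\xi-\xi'\|_\infty\1_{A^c}$.

(ii) If $(\xi_n)$ is monotone, the limit $\zeta$ of $\Ec_t[\xi_n]$ is comparable with $\Ec_t[\xi]$. Moreover $e(\zeta)=\lim e(\xi_n)=e(\Ec_t[\xi])$, so $\zeta=\Ec_t[\xi]$ by \eqref{eq:strict}. An a.s. convergent sequence lies between $\inf_{m\ge n}\xi_m$ and $\sup_{m\ge n}\xi_m$. Convergence in probability is handled by subsequences.

(iii) Take a finite grid containing two given dates and the dates defining $S$. Between consecutive points $u<v$, the increment of the new process is $Y_v-Y_u$ on some $A\in\Fc_u$, and $Y'_v-Y'_u$ on $A^c$. By (i), its $\Ec_u-$value is non--negative. We conclude by time--consistency.
\end{proof}

The next proof tests path regularity along monotone sequences of stopping times, in the manner of \cite[VI.48]{DM}.

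\begin{Lemma}\label{lem:cadlag}
For each $\xi\in\L^\infty$, the process $(\Ec_t[\xi])_{0\le t\le T}$ has a c\`adl\`ag modification.
\end{Lemma}

\begin{proof}
Let $D_m:=\{kT2^{-m}:0\le k\le2^m\}$, $D:=\bigcup_mD_m$, and $Y_s:=\Ec_s[\xi]$ for $s\in D$. Call $\zeta$ \emph{fair} if $|\zeta|\le\|\xi\|_\infty$ and $e(\zeta)=e(\xi)$. By Lemma \ref{lem:basic}, $Y_\rho$ is fair for every $D_m-$valued stopping time $\rho$, and limits in probability of fair variables are fair. By \eqref{eq:strict}, two comparable fair variables are equal.

\smallskip
(i) Let $\sigma\in\Tc$. On $\{\sigma<T\}$, let $\bar\zeta$ be the upper limit of $Y_s$ as $s\in D$ decreases strictly to $\sigma$. On $\{\sigma=T\}$, let $\bar\zeta:=\xi$. This variable is $\Fc_\sigma-$measurable, so for $\eps>0$
\[
\rho_m:=\min\{s\in D_m:\ s>\sigma,\ |Y_s-\bar\zeta|<\eps\}\wedge T
\]
is a stopping time. Almost surely, $|Y_{\rho_m}-\bar\zeta|<\eps$ for large $m$. Hence $\bar\zeta$ is fair. The lower limit is fair for the same reason. Thus the right limit $Y_{\sigma+}$ exists a.s. and is fair, with the convention $Y_{T+}:=\xi$. For deterministic $t<T$, letting $s\downarrow t$ in $\Ec_t[Y_s]=\Ec_t[\xi]$ gives $Y_{t+}=\Ec_t[\xi]$.

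\smallskip
(ii) Let $(\sigma_k)\subset\Tc$ be non--decreasing, $\zeta_k:=Y_{\sigma_k+}$ and $\bar\zeta:=\limsup_k\zeta_k$. The variables $\chi_j:=\E[\bar\zeta|\Fc_{\sigma_j}]$ converge a.s. to $\bar\zeta$. Let $\iota$ be the first $k\in\{j,\dots,m\}$ with $|\zeta_k-\chi_j|<\eps$, and $\iota:=m$ if there is none. Then $\sigma_\iota\in\Tc$, so $\zeta_\iota$ is fair by (i). On $\{|\chi_j-\bar\zeta|<\eps\}$, we have $|\zeta_\iota-\bar\zeta|<2\eps$ for large $m$. Hence $\bar\zeta$ is fair. So is $\liminf_k\zeta_k$, and $(\zeta_k)$ converges a.s.

\smallskip
(iii) Fix $\delta>0$, and apply (ii) to $\sigma_0:=0$ and
\[
\sigma_{k+1}:=\inf\{s\in D:\ s>\sigma_k,\ |Y_s-\zeta_k|>\delta\}\wedge T.
\]
Since $Y_s=Y_{s+}$ for all $s\in D$, we have $|\zeta_{k+1}-\zeta_k|\ge\delta$ on $\{\sigma_{k+1}<T\}$. Therefore $\sigma_k=T$ for large $k$, and on $D$ the path $Y$ stays within $\delta$ of a c\`adl\`ag step function. Letting $\delta\to0$, we see that $Y$ extends to a c\`adl\`ag process. Its value at $t$ is $Y_{t+}=\Ec_t[\xi]$.
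\end{proof}

From now on we use this modification, and $\Ec_\tau[\xi]$ is its value at $\tau\in\Tc$. The usual rules extend to stopping times as follows.

Monotonicity follows from right--continuity. If $\zeta\in\L^\infty_\tau$, then Lemma \ref{lem:basic}(i) gives $\Ec_t[\xi+\zeta]=\Ec_t[\xi]+\zeta$ on $\{\tau\le t\}$, for each $t$. By right--continuity $\Ec_\tau$ is translation invariant, so Lemma \ref{lem:basic}(i) also holds at $\tau$.

If $Y$ is a c\`adl\`ag $\Ec-$sub--martingale, then so is $Y^\tau$. To see this, approximate $\tau$ from above by finitely valued stopping times and use Lemma \ref{lem:basic}(ii)--(iii). Hence $Y_{t\wedge\tau}\le\Ec_t[Y_\tau]$ for all $t$, and
\begin{equation}\label{eq:os}
Y_\sigma\le\Ec_\sigma[Y_\tau]\quad\text{for }\sigma\le\tau\text{ in }\Tc.
\end{equation}
Equality holds for $\Ec-$martingales. In particular $e(\Ec_\tau[\xi])=e(\xi)$.

\subsubsection{Stability under switching}

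Let $\S^-_\kappa$ be the set of adapted c\`adl\`ag processes $Y$ with $Y_0=0$ and $|\Delta Y|\le\kappa$ such that $Y^\tau$ is an $\Ec-$sub--martingale for every $\tau\in\Tc$ for which it is bounded. By Lemma \ref{lem:basic}(ii), it is enough to check this along one localising sequence. Define $\S^+_\kappa$ likewise with super--martingales, and put $\S_\kappa:=\S^-_\kappa\cap\S^+_\kappa$. These sets contain $0$ and are stable under stopping.

\begin{Lemma}\label{lem:switch}
{\rm(i)} $\S^-_\kappa$ is closed under u.c.p. convergence.

\smallskip\noindent{\rm(ii)} If $Y,Y'\in\S^-_\kappa$ and $S$ is elementary, then $\1_S\bullet Y+\1_{S^c}\bullet Y'\in\S^-_\kappa$. If $Y$ and $Y'$ are semi--martingales, this holds for every predictable set $S$.
\end{Lemma}

\begin{proof}
(i) Let $Y^n\to Y$ u.c.p. and $|Y^\tau|\le L$. Put $\tau_n:=\tau\wedge\inf\{t:|Y^n_t|>L+1\}$. The $\Ec-$sub--martingales $(Y^n)^{\tau_n}$ are bounded by $L+1+\kappa$ and converge u.c.p. to $Y^\tau$, so Lemma \ref{lem:basic}(ii) applies.

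(ii) The elementary case follows from Lemma \ref{lem:basic}(iii) by localisation. For semi--martingales, (i) and the dominated convergence theorem for stochastic integrals show that the admissible sets $S$ form a monotone class.
\end{proof}

\subsubsection{The semi--martingale property}

Continuity at time $0$ says that events of small probability have a small value. The next lemma upgrades this to a conditional statement, which is uniform in the event and in time.

\begin{Lemma}\label{lem:unif}
Let $L,\eps>0$. There are stopping times $\theta^{L,\eps,\eta}$, $\eta>0$, with values in $[0,T]\cup\{\infty\}$ and non--increasing in $\eta$, such that $\P(\theta^{L,\eps,\eta}<\infty)\to0$ as $\eta\downarrow0$, and such that for every $B\in\Fc_T$, almost surely for all $t\in[0,T]$,
\[
t<\theta^{L,\eps,\eta}\ \text{ and }\ \P_t(B)<\eta\quad\Longrightarrow\quad\Ec_t[L\1_B]\le\eps.
\]
\end{Lemma}

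\begin{proof}
Let $\theta_B:=\inf\{t\in[0,T]:\P_t(B)<\eta,\ \Ec_t[L\1_B]>\eps\}$, and let $\theta^{L,\eps,\eta}$ be the essential infimum of the $\theta_B$. It equals $\inf_n\theta_{B_n}$ for some sequence $(B_n)$, so it is a stopping time. Only the limit as $\eta\downarrow0$ requires a proof.

Fix $m$ and put $\tau:=\min_{n\le m}\theta_{B_n}$. Let $A_n\in\Fc_{\tau\wedge T}$ be the event that $\tau<\infty$ and $n$ is the first index attaining the minimum. Put $B:=\bigcup_{n\le m}(A_n\cap B_n)$. By right--continuity, on $A_n$ we have $\P_\tau(B_n)\le\eta$ and $\Ec_\tau[L\1_{B_n}]\ge\eps$. Hence $\P(B)\le\eta$ and $\Ec_{\tau\wedge T}[L\1_B]\ge\eps\1_{\{\tau<\infty\}}$. Applying $e$ and letting $m\to\infty$, we obtain
\[
e\big(\eps\1_{\{\theta^{L,\eps,\eta}<\infty\}}\big)\le\sup\{e(L\1_B):\ \P(B)\le\eta\}.
\]
The right--hand side tends to $0$ with $\eta$, by Lemma \ref{lem:basic}(ii). The events $\{\theta^{L,\eps,1/j}<\infty\}$ decrease to an event $A$, and $e(\eps\1_A)\le0$. By \eqref{eq:strict}, $\P(A)=0$.
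\end{proof}

\begin{Proposition}\label{prop:semi}
Every element of $\S^-_\kappa\cup\S^+_\kappa$ is a semi--martingale. Moreover, there are $A\in\I$ and a locally bounded predictable process $c\ge0$, depending only on $\Ec$ and $\kappa$, such that the canonical decomposition $Y=N-B$ of any $Y\in\S_\kappa$ satisfies
\begin{equation}\label{eq:growth}
d\Var(B)\le dA+c\,d\br N.
\end{equation}
\end{Proposition}

\begin{proof}
Fix $\eta\in(0,1)$, and put $C:=\log(1/\eta)$ and $\theta:=\theta^{\kappa+2,1/2,\eta}\wedge T$. Let $\Yc$ be the set of bounded $Y\in\S^-_\kappa$ with $Y=Y^\theta$.

\smallskip
(i) We claim that
\begin{equation}\label{eq:key}
\E_t\big[{\rm e}^{C(Y_T-Y_t)}\big]\ge{\rm e}^{-2C},\quad\text{for all }Y\in\Yc,\ t\in[0,T].
\end{equation}
Define $\sigma_0:=t$ and
\[
\sigma_{k+1}:=\inf\{s\ge\sigma_k:|Y_s-Y_{\sigma_k}|\ge1\}\wedge T,\qquad\xi_k:=Y_{\sigma_{k+1}}-Y_{\sigma_k},\qquad B_k:=\{\xi_k>-1\}.
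\]
Since $\xi_k\le1+\kappa$, we have $\xi_k\le(\kappa+2)\1_{B_k}-1$. By \eqref{eq:os}, $\Ec_{\sigma_k}[\xi_k]\ge0$, and so $\Ec_{\sigma_k}[(\kappa+2)\1_{B_k}]\ge1$. Lemma \ref{lem:unif} gives $\P_{\sigma_k}(B_k)\ge\eta$ on $\{\sigma_k<\theta\}$. The same holds on $\{\sigma_k\ge\theta\}$, where $\xi_k=0$.

The variable $\tilde\xi_k:=\xi_k+2\cdot\1_{\{|\xi_k|<1\}}$ is at least $1$ on $B_k$. Therefore
\[
\E\big[{\rm e}^{C\tilde\xi_k}\big|\Fc_{\sigma_k}\big]\ge\eta\,{\rm e}^C=1.
\]
Let $\iota$ be the first $k$ with $|\xi_k|<1$. It is finite because $Y$ is c\`adl\`ag. Moreover $\sigma_{\iota+1}=T$ and $\{\iota\ge k\}\in\Fc_{\sigma_k}$. By induction, the variables $\exp(C\sum_{k\le n\wedge\iota}\tilde\xi_k)$ have conditional expectation at least $1$ given $\Fc_t$. They are uniformly bounded and converge to $\exp(C(Y_T-Y_t+2))$. This proves \eqref{eq:key}.

\smallskip
(ii) Define
\[
R^0_t:=\einf_{Y\in\Yc}\ \E_t\big[{\rm e}^{C(Y_T-Y_t)}\big]\in[{\rm e}^{-2C},1].
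\]
By Lemma \ref{lem:switch}(ii) with $S=(t,T]\times A$, $A\in\Fc_t$, this family is directed downwards. So the infimum is a decreasing limit along some sequence $(Y^n)\subset\Yc$. Given $Y\in\Yc$, the process $\1_{(0,t]}\bullet Y+\1_{(t,T]}\bullet Y^n$ belongs to $\Yc$. Hence, for $s\le t$,
\[
R^0_s\le\E_s\Big[{\rm e}^{C(Y_t-Y_s)}\,\E_t\big[{\rm e}^{C(Y^n_T-Y^n_t)}\big]\Big]\underset{n\to\infty}{\longrightarrow}\E_s\big[{\rm e}^{C(Y_t-Y_s)}R^0_t\big].
\]
Thus ${\rm e}^{CY}R^0$ is a bounded $\P-$sub--martingale for every $Y\in\Yc$. Taking $Y=0$ shows that $R^0$ is one as well. Let $R$ be the c\`adl\`ag process of its right limits along the rationals, with $R_T:=1$. By bounded convergence, $R$ and ${\rm e}^{CY}R$ are c\`adl\`ag sub--martingales. Both are bounded away from $0$, so
\[
Y=C^{-1}\big(\log({\rm e}^{CY}R)-\log R\big)
\]
is a semi--martingale.

\smallskip
(iii) Write $Y=N-B$ and $\log R=\log R_0+N^R-B^R$ for the canonical decompositions. Put $\tilde N:=CN+N^R$, $\tilde B:=CB+B^R$ and $F:={\rm e}^{-\tilde B}$, so that ${\rm e}^{CY}R=R_0\,{\rm e}^{\tilde N}F$.

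The jumps of $\tilde N$ are bounded by $J:=2C(\kappa+2)$. With $\gamma:={\rm e}^J/2$, we have ${\rm e}^x-1-x\le\gamma x^2$ for $|x|\le J$. By It\^o's formula, the predictable drift of ${\rm e}^{\tilde N}$ is at most $\gamma\,{\rm e}^{\tilde N_-}d\br{\tilde N}$. The drift of ${\rm e}^{\tilde N}F$ is non--negative, so integration by parts gives $\gamma F\,d\br{\tilde N}+dF\ge0$. Also $d\tilde B\le-dF/F$, because the continuous parts agree and $x\le{\rm e}^x-1$. Therefore $d\tilde B\le\gamma\,d\br{\tilde N}$, and
\begin{equation}\label{eq:onesided}
dB\le C^{-1}\big(d\Var(B^R)+2\gamma\,d\br{N^R}\big)+2\gamma C\,d\br N.
\end{equation}
The first term on the right does not depend on $Y$.

\smallskip
(iv) Let $\theta_j$ be the time $\theta$ corresponding to $\eta=1/(j+1)$, $j\ge1$, and let $\theta_0:=0$. By Lemma \ref{lem:unif}, $(\theta_j)$ is a localising sequence. Any $Y\in\S^-_\kappa$ is locally bounded, so it is a semi--martingale by (ii). Using \eqref{eq:onesided} on each interval $(\theta_{j-1},\theta_j]$, we obtain $dB\le dA+c\,d\br N$ with $(A,c)$ as in the statement. The same argument for $\Ec^*$ covers $\S^+_\kappa$ and bounds $-dB$. Adding the two pairs $(A,c)$ gives \eqref{eq:growth}.
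\end{proof}

In particular, Lemma \ref{lem:switch}(ii) now holds for all predictable sets. By iteration, $\sum_{n\le m}\1_{S_n}\bullet Y^n\in\S_\kappa$ whenever $Y^n\in\S_\kappa$ and the predictable sets $S_n$ are disjoint.

\subsubsection{Construction of the generator}

We show in turn that the drift of an element of $\S_\kappa$ is determined by its martingale part, that it depends continuously on it, and that every martingale part occurs.

\begin{Lemma}\label{lem:local}
Let $Y=N-B\in\S^+_\kappa$ and $Y'=N'-B'\in\S^-_\kappa$. If $S$ is predictable and $\1_S\bullet N=\1_S\bullet N'$, then $\1_S\bullet(B-B')$ is non--decreasing. It vanishes if $Y,Y'\in\S_\kappa$.
\end{Lemma}

\begin{proof}
Let $S'$ be the part of $S$ on which the predictable density of $B-B'$ with respect to its variation is negative. Put $V:=\1_{S'}\bullet Y\in\S^+_\kappa$ and $V':=\1_{S'}\bullet Y'\in\S^-_\kappa$. Then
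\[
V-V'=\1_{S'}\bullet\Var(B-B')\ge0.
\]
If $V^\tau$ and $(V')^\tau$ are bounded, then $e(V_\tau)\le0\le e(V'_\tau)$, so $V_\tau=V'_\tau$ by \eqref{eq:strict}. Hence $\1_{S'}\bullet\Var(B-B')=0$. For the last claim, exchange $Y$ and $Y'$.
\end{proof}

\begin{Lemma}\label{lem:closed}
Let $Y^n=N^n-B^n\in\S_\kappa$ and $N\in\M$, with $\br{N^n-N}_T\to0$ in probability. Then there is $B\in\A$ such that $N-B\in\S_\kappa$ and $\Var(B^n-B)_T\to0$ in probability.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:local}, at most one $B$ satisfies $N-B\in\S_\kappa$. It is therefore enough to argue along subsequences, and we may assume that $\sum_n\br{N^n-N}_T<\infty$. With $(A,c)$ from \eqref{eq:growth}, put
\[
\Lambda:=A+\br N+\sum_n\br{N^n-N}\in\I.
\]
Since $d\br{N^n}\le2\,d\Lambda$, we have $B^n=b^n\bullet\Lambda$ for predictable processes with $|b^n|\le1+2c$.

Let $\bar b:=\limsup_nb^n$. Let $S_{k,n}$ be the predictable set on which $n$ is the first index $\ge k$ with $|b^n-\bar b|<1/k$. For fixed $k$ these sets form a partition, so $U_{k,m}:=\bigcup_{n>m}S_{k,n}$ decreases to the empty set as $m\to\infty$. The process $\sum_{n=k}^m\1_{S_{k,n}}\bullet Y^n$ belongs to $\S_\kappa$. Its canonical decomposition $N^{k,m}-B^{k,m}$ satisfies
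\begin{align*}
\br{N^{k,m}-N}_T&\le\sum_{n\ge k}\br{N^n-N}_T+(\1_{U_{k,m}}\bullet\Lambda)_T,\\
\Var(B^{k,m}-\bar b\bullet\Lambda)_T&\le k^{-1}\Lambda_T+\big((1+2c)\1_{U_{k,m}}\bullet\Lambda\big)_T.
\end{align*}
Both bounds tend to $0$ in probability when $k\to\infty$ and $m=m(k)$ is large enough. By Lemma \ref{lem:switch}(i), $N-\bar b\bullet\Lambda\in\S_\kappa$.

The same holds with $\underline b:=\liminf_nb^n$, so $\bar b\bullet\Lambda=\underline b\bullet\Lambda=:B$. Thus, almost surely, $(b^n)$ converges $d\Lambda-$a.e., and we conclude by dominated convergence.
\end{proof}

\begin{Lemma}\label{lem:onto}
Let $N\in\M_\kappa$ and $\kappa':=2\kappa+2$. There is $B\in\A$ such that $N-B\in\S_{\kappa'}$.
\end{Lemma}

\begin{proof}
(i) Assume first that $\br N$ is continuous. Let $(A,c)$ be given by Proposition \ref{prop:semi} for $\kappa'$. By Lemma \ref{lem:closed} we may localise. We thus assume that, for some $\sigma\in\Tc$ and some constant $C\geq 1$,
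\[
N=N^\sigma,\qquad A_\sigma\le C,\qquad\br N_T\le C,\qquad c\le C\text{ on }(0,\sigma].
\]
Let $0<\eps\le1/(32C)$. Let $\theta$ be the minimum of the times $\theta^{\kappa+1,\eps,\eta}$ associated with $\Ec$ and with $\Ec^*$, where $\eta$ is so small that $\P(\theta<\infty)\le\eps$. Put $\delta:=\eta\eps^2/2$, $\tau_0:=0$ and
\[
\tau_{i+1}:=\inf\big\{t\ge\tau_i:\ |N_t-N_{\tau_i}|\ge\eps\ \text{ or }\ \br N_t-\br N_{\tau_i}\ge\delta\big\}\wedge\sigma\wedge\theta.
\]
These times are eventually equal to $\sigma\wedge\theta$. The variables $\xi_i:=N_{\tau_{i+1}}-N_{\tau_i}$ are bounded by $\kappa+1$, and so are the $\Ec-$martingales $Y^i:=\Ec_\cdot[\xi_i]$. By Lemma \ref{lem:switch},
\[
Y:=\sum_i\1_{(\tau_i,\tau_{i+1}]}\bullet Y^i\in\S_{\kappa'}.
\]
Write $Y=N'-B'$ and $M:=N'-N^{\sigma\wedge\theta}$. We show that $M$ is small.

Let $U^i:=Y^i-(N-N_{\tau_i})$ on $[\tau_i,\tau_{i+1}]$, so that $U^i_{\tau_{i+1}}=0$. Let $E_i:=\{|\xi_i|>2\eps\}$. For $\tau_i\le t<\tau_{i+1}$ we have $|N_t-N_{\tau_i}|<\eps$, and Chebyshev's inequality gives
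\[
\P_t(E_i)\le\eps^{-2}\,\E_t\big[\br N_{\tau_{i+1}}-\br N_t\big]\le\eta/2.
\]
By right--continuity, the bound on $\P_t(E_i)$ holds for all such $t$ simultaneously. Since $t<\theta$ and $|\xi_i|\le2\eps+(\kappa+1)\1_{E_i}$, Lemma \ref{lem:unif} yields $|Y^i_t|\le3\eps$. Consequently $|U^i|\le4\eps$ on $[\tau_i,\tau_{i+1})$.

On $(\tau_i,\tau_{i+1}]$ we have $dU^i=dM-dB'$. Apply It\^o's formula to each $(U^i)^2$ up to time $t$, and sum over $i$. Every completed interval ends at the value $0$. With $H:=\sum_i\1_{(\tau_i,\tau_{i+1}]}U^i_-$, which is bounded by $4\eps$, we get
\[
2\big(H\bullet(M-B')\big)_t+[M-B']_t\le16\eps^2,\quad t\in[0,T].
\]
Now $[M-B']\ge[M]-2[M,B']$, and both $H\bullet M$ and $[M,B']$ are local martingales. By \eqref{eq:growth}, $\Var(B')\le C+2C^2+2C\br M$. For $\rho$ in a suitable localising sequence, it follows that
\[
\E[\br M_\rho]\le16\eps^2+8\eps\big(C+2C^2+2C\,\E[\br M_\rho]\big)<\infty.
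\]
Since $16C\eps\le1/2$, this gives $\E[\br M_T]\le32\eps^2+16\eps(C+2C^2)$. Recalling that $\P(\theta<\infty)\le\eps$, we see that $\br{N'-N}_T\to0$ in probability as $\eps\to0$. Lemma \ref{lem:closed} concludes this case.

\smallskip
(ii) In general, the jump times of $\br N$ are exhausted by predictable times $\rho_k>0$, $k\ge1$, with disjoint graphs $S_k$. Let $S_0$ be the complement of their union. By (i), some $Y^0\in\S_{\kappa'}$ has martingale part $\1_{S_0}\bullet N$.

For $k\ge1$, let $\zeta_k:=\Delta N_{\rho_k}\1_{\{\rho_k\le T\}}$ and $V^k:=\Ec_\cdot[\zeta_k]$. Then
\[
Y^k:=\1_{S_k}\bullet V^k=\big(\zeta_k-V^k_{\rho_k-}\big)\1_{[\rho_k,T]}\in\S_{\kappa'}.
\]
Its martingale part is $\1_{S_k}\bullet N$, because $V^k_{\rho_k-}\1_{[\rho_k,T]}$ is predictable. Hence $\sum_{k\le n}\1_{S_k}\bullet Y^k\in\S_{\kappa'}$ has martingale part $\1_{S_0\cup\dots\cup S_n}\bullet N$, and Lemma \ref{lem:closed} applies once more.
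\end{proof}

\subsubsection{End of the proof of Theorem \ref{th:main}}

For $N\in\M$, let $G(N)$ be the element $B\in\A$ such that $N-B\in\bigcup_\kappa\S_\kappa$. It exists by Lemma \ref{lem:onto} and is unique by Lemma \ref{lem:local}. Properties (ii), (iii) and (iv) follow from Lemma \ref{lem:local}, Lemma \ref{lem:closed} and Proposition \ref{prop:semi} respectively, with $2\kappa+2$ in place of $\kappa$.

Let $\xi\in\L^\infty$ and $Y:=\Ec_\cdot[\xi]$. Then $Y-Y_0$ belongs to some $\S_\kappa$, so its canonical decomposition is $N-G(N)$, and $(Y,N)$ solves \eqref{eq:bsde}. Conversely, for any solution, $Y-Y_0=N-G(N)$ is a bounded element of some $\S_\kappa$. Therefore $Y_t=\Ec_t[Y_T]=\Ec_t[\xi]$, and $N$ is the martingale part of this process. This proves (i).

Finally, let $G'$ also satisfy (i) and (ii), so that $G'(N^\tau)=G'(N)^\tau$. Along a localising sequence, $(N-G'(N))^\tau$ is bounded and solves the BSDE with generator $G'$. By (i) it is an $\Ec-$martingale. Lemma \ref{lem:local} then gives $G'(N)=G(N)$. \qed

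\section{Application to $g-$expectations}\label{sec:g}

\subsection{The generator as a function}
Let $\F$ be the augmented filtration of a $d-$dimensional Brownian motion $W$ and an independent Poisson random measure $\mu$ on $[0,T]\times\R^\ell$ with intensity $dt\otimes\nu$. The measure $\nu$ is $\sigma-$finite and may vanish. Put
\[
\H:=\R^d\times L^2(\nu),\qquad\H_\kappa:=\{z=(z^c,z^J)\in\H:\ |z^J|\le\kappa\}.
\]
Let $\Zc_\kappa$ be the set of predictable $\H_\kappa-$valued processes $Z$ with $\int_0^T\|Z_t\|^2dt<\infty$ a.s. By the martingale representation theorem, the map
\[
Z\longmapsto N^Z:=\int_0^\cdot Z^c_t\cdot dW_t+\int_0^\cdot\!\!\int_{\R^\ell} Z^J_t(x)\,\big(\mu(dt,dx)-dt\,\nu(dx)\big)
\]
sends $\Zc_\kappa$ onto $\M_\kappa$, and $d\br{N^Z}=\|Z\|^2dt$. Below, ``a.e.'' and ``in measure'' refer to $dt\otimes d\P$.

\begin{Definition}\label{def:gen}
A \emph{generator} is a map $g:[0,T]\times\Omega\times\bigcup_\kappa\H_\kappa\longrightarrow\R$ which is predictable for fixed $z$, continuous in $z$ on each $\H_\kappa$, and satisfies $g_t(0)=0$ and
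\[
|g_t(z)|\le\alpha_t+c_t\|z\|^2,\quad z\in\H_\kappa.
\]
Here $\alpha$ and $c$ are non--negative predictable processes depending on $\kappa$, with $\int_0^T\alpha_tdt<\infty$ a.s. and $c$ locally bounded.
\end{Definition}

\begin{Theorem}\label{th:g}
Under Assumption \ref{ass}, there is a generator $g$, unique up to a null set, such that $G(N^Z)=\int_0^\cdot g_t(Z_t)dt$ for all $Z\in\bigcup_\kappa\Zc_\kappa$. In particular, if $\nu=0$, then $\Ec_\cdot[\xi]$ is the unique bounded solution of \eqref{eq:intro} for every $\xi\in\L^\infty$.
\end{Theorem}

Step (ii) of the proof is a form of Ponosov's theorem \cite{Pon}, that a local operator which is continuous in measure comes from a Carath\'eodory function.

\begin{proof}
(i) If $S$ is a predictable null set, then $\1_S\bullet N^Z=0$, so $\1_S\bullet G(N^Z)=0$ by locality. Apply this to $S=\{h=0\}$, where $h$ is a predictable density of $dt$ with respect to $dt+d\Var(G(N^Z))$. We find that $G(N^Z)=\int_0^\cdot\Gamma_t(Z)dt$ for a predictable process $\Gamma(Z)$.

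Fix an integer $\kappa\ge1$. On $\Zc_\kappa$, Theorem \ref{th:main} gives three properties. First, $\Gamma(Z)=\Gamma(Z')$ a.e. on $\{Z=Z'\}$. Second, $\Gamma(Z^n)\to\Gamma(Z)$ in measure if $Z^n-Z\to0$ uniformly. Third, $|\Gamma(Z)|\le\alpha+c\|Z\|^2$ a.e., where $\alpha$ is the density of the absolutely continuous part of $A$.

\smallskip
(ii) Let $Q\ni0$ be a countable dense subset of $\H_\kappa$, and put $g(q):=\Gamma(q)$ for $q\in Q$. By locality, $\Gamma(Z)=g(Z)$ a.e. for every $Q-$valued $Z\in\Zc_\kappa$. The oscillation
\[
o_t(z):=\inf_n\sup\big\{|g_t(q)-g_t(q')|\wedge1:\ q,q'\in Q,\ \|q-z\|<1/n,\ \|q'-z\|<1/n\big\}
\]
is measurable for the product of the predictable and Borel $\sigma-$fields.

Suppose that the set of $(t,\omega)$ for which $o_t(\omega,\cdot)\not\equiv0$ is not null. The measurable selection theorem \cite[III.44--45]{DM}, followed by a truncation, gives a bounded $Z\in\Zc_\kappa$ such that $\{o(Z)>0\}$ is not null. Enumerating $Q^2$, we can choose predictable $Q-$valued processes $q^n$ and $\tilde q^n$, within $1/n$ of $Z$, with
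\[
|g(q^n)-g(\tilde q^n)|\ge o(Z)/2.
\]
This is impossible, since $g(q^n)$ and $g(\tilde q^n)$ both converge in measure to $\Gamma(Z)$.

\smallskip
(iii) Hence, outside a null set, $g_t(\omega,\cdot)$ extends continuously to $\H_\kappa$, and the extension satisfies the growth bound. Approximating $Z\in\Zc_\kappa$ uniformly by $Q-$valued processes gives $\Gamma(Z)=g(Z)$ a.e. Taking $Z$ constant and using continuity shows that $g$ is unique, and that the functions obtained for different $\kappa$ agree outside a null set. On the exceptional set we put $g:=0$.
\end{proof}

\subsection{Characterisation of the generators}
For the rest of this section $\nu=0$. We say that a generator has the \emph{strict comparison property} if any two bounded solutions $Y,Y'$ of \eqref{eq:intro} with $Y_0\le Y'_0$ and $Y_T\ge Y'_T$ coincide.

\begin{Theorem}\label{th:bij}
In a Brownian filtration, the map $\Ec\longmapsto g$ of Theorem \ref{th:g} is a bijection from the kernels satisfying Assumption \ref{ass} onto the generators with the strict comparison property, the latter being identified up to null sets.
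\end{Theorem}

\begin{proof}
By Theorem \ref{th:g}, $g$ determines $\Ec$. The strict comparison property follows from Assumption \ref{ass}(i) and (iv). Conversely, let $g$ be a generator with this property, and let $\xi\in\L^\infty$.

\smallskip
(i) For a continuous function $h\ge0$, let $h_n(z):=\inf_u\{h(u)+n|z-u|\}$. The generators $g^{n,m}:=(g^+)_n-(g^-)_m$ are Lipschitz, vanish at $0$, and satisfy $|g^{n,m}|\le|g|$. By the Lipschitz theory and its comparison theorem \cite{PP,EPQ}, the corresponding solutions are bounded by $\|\xi\|_\infty$, non--decreasing in $n$ and non--increasing in $m$. Dini's theorem allows us to apply Lemma \ref{lem:mono}, first as $n\to\infty$ and then as $m\to\infty$. This gives a bounded solution of \eqref{eq:intro}. It is unique by strict comparison, since initial values are deterministic. We denote it by $\Ec_\cdot[\xi]$.

\smallskip
(ii) Let $Y,Y'$ be bounded solutions with $Y_T\ge Y'_T+\zeta$, where $\zeta\in\L^\infty_t$. Put $A:=\{Y_t<Y'_t+\zeta\}$. The process $Y'+\1_{(t,T]\times A}\bullet(Y-Y')$ is a bounded solution starting from $Y'_0$. Its terminal value dominates $Y'_T$, strictly on $A$. Hence $\P(A)=0$, that is, $Y_t\ge Y'_t+\zeta$.

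Since $0$ is a solution, this proves Assumption \ref{ass}(i) and (ii). Time--consistency follows by concatenating solutions at time $t$ and using uniqueness. Strictness is the strict comparison property. Continuity follows from Lemma \ref{lem:mono} with $g^n=g$, together with uniqueness. By the last statement of Theorem \ref{th:main}, the generator of this kernel is $g$.
\end{proof}

\subsection{Further discussions}
Let $d=1$. Under Assumption \ref{ass}, every process $\Ec_\cdot[\xi]$ is a continuous semi--martingale. This fails if one of the three structural conditions is removed.

\begin{Remark}
(i) \emph{Without continuity.} Let $\Phi_t(\xi)$ be the smallest $\Fc_t-$measurable variable dominating $\xi$, and let $\Phi(\xi)$ be its decreasing limit as $t\uparrow T$. Put $\Ec_t[\xi]:=\frac12\E_t[\xi+\Phi(\xi)]$ for $t<T$, and $\Ec_T[\xi]:=\xi$. Conditions (i)--(iv) of Assumption \ref{ass} hold. For $\xi=\1_{\{W_T>0\}}$ we have $\Phi(\xi)=1$, so $\Ec_\cdot[\xi]$ jumps at $T$ on $\{W_T<0\}$.

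\smallskip
(ii) \emph{Without strictness.} Let $A:=\{W_{T/2}>0\}$. Put $\Ec_t[\xi]:=\E_t[\xi\1_A]/\P_t(A)$ for $t<T/2$, and $\Ec_t:=\E_t$ for $t\ge T/2$. All the other conditions hold, and $\Ec_\cdot[\1_A]$ jumps at $T/2$ on $A^c$.

\smallskip
(iii) \emph{Without translation invariance.} The kernel $\Ec_t[\xi]:=(\E_t[\xi^3])^{1/3}$ satisfies all the other conditions and fixes $\L^\infty_t$. If $\tau$ is the exit time of $W$ from $(-1,1)$, then $(W^\tau)^{1/3}$ is an $\Ec-$martingale. It is not a semi--martingale, since its quadratic variation would be at least $\frac19\int_0^{\tau\wedge T}|W_t|^{-4/3}dt=\infty$.
\end{Remark}

\begin{Remark}
The conclusion cannot be strengthened to constant growth coefficients, or to Lipschitz continuity.

\smallskip
(i) Let $\gamma:=1+|W_{T/2}|$. Put $\Ec_t[\xi]:=\gamma^{-1}\log\E_t[{\rm e}^{\gamma\xi}]$ for $t\ge T/2$, and $\Ec_t:=\E_t\circ\Ec_{T/2}$ for $t<T/2$. This kernel satisfies Assumption \ref{ass}, and its generator is $\frac\gamma2z^2\1_{\{t>T/2\}}$. So $c$ cannot be chosen bounded.

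\smallskip
(ii) The periodic function $g(z):=\sum_{k\ge1}2^{-k^3}\sin(2^{k^3}z)$ is not locally Lipschitz, since the Fourier coefficients of $g'$ do not tend to $0$. It nevertheless has the strict comparison property. Indeed, for each integer $L\geq1$ it lies within $2^{-L^3}$ of an $L-$Lipschitz function. Let $V$ be the difference of two bounded solutions, with $V_0\le0\le V_T$. Linearisation gives $\Q\sim\P$ such that $\E[d\P/d\Q]\le{\rm e}^{L^2T}$ and $|V_t-\E^\Q[V_T|\Fc_t]|\le2^{1-L^3}T$. By the Cauchy--Schwarz inequality,
\[
\E\big[\sqrt{V_T}\big]^2\le2^{1-L^3}T\,{\rm e}^{L^2T}.
\]
Letting $L\to\infty$ gives $V_T=0$, and then $V=0$.
\end{Remark}

\section{Nonlinear Doob--Meyer decomposition and 2BSDEs}\label{sec:2bsde}

We return to an arbitrary filtration. The following decomposition is due to Peng \cite{Peng99} for Lipschitz $g-$expectations, and was obtained under domination in \cite{CHMP,Cohen}.

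\begin{Theorem}\label{th:DM}
Let Assumption \ref{ass} hold. A bounded adapted c\`adl\`ag process $Y$ is an $\Ec-$super--martingale if and only if
\[
Y=Y_0+N-G(N)-K,\quad\text{for some }N\in\M,\ K\in\I.
\]
The pair $(N,K)$ is unique.
\end{Theorem}

\begin{proof}
If $Y$ is an $\Ec-$super--martingale, then $Y-Y_0\in\S^+_\kappa$ for large $\kappa$. By Proposition \ref{prop:semi}, it has a canonical decomposition $N-B$. Lemma \ref{lem:local}, applied with $Y'=N-G(N)$, shows that $K:=B-G(N)$ is non--decreasing. Uniqueness follows from that of the canonical decomposition.

Conversely, let $Y$ have this form. Along a localising sequence, $V:=(Y+K)^\tau$ is an $\Ec-$martingale. Hence
\[
\Ec_s[Y_{t\wedge\tau}]\le\Ec_s[V_t]-K_{s\wedge\tau}=Y_{s\wedge\tau},\quad s\le t,
\]
and Lemma \ref{lem:basic}(ii) removes the localisation.
\end{proof}

Now take the framework of \cite{PTZ}. Let $X$ be the canonical process on $C([0,T],\R^d)$. Let $\Pc_0$ be any set of laws under which $X$ is a semi--martingale with $d\br X_t=\widehat a_tdt$, and let $X^{c,\P}$ be its local martingale part under $\P$. For each $\P\in\Pc_0$, let $\Ec^\P$ be a kernel satisfying Assumption \ref{ass} in the augmented filtration $\F^\P_+$, and let $G^\P$ be its generator.

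\begin{Corollary}\label{cor:2bsde}
Let $Y$ be bounded, c\`adl\`ag and adapted to every $\F^\P_+$, with $Y_T=\xi$. The following are equivalent.

\smallskip\noindent{\rm(i)} $Y_s\ge\Ec^\P_s[Y_t]$, $\P-$a.s., for all $s\le t$ and all $\P\in\Pc_0$.

\smallskip\noindent{\rm(ii)} There is a predictable process $Z$, independent of $\P$, such that for every $\P\in\Pc_0$,
\[
Y_t=\xi+\int_{(t,T]}dG^\P\big(Z\bullet X^{c,\P}+M^\P\big)_s-\int_t^TZ_s\cdot dX^{c,\P}_s-\int_{(t,T]}dM^\P_s+K^\P_T-K^\P_t,\quad\P-\text{a.s.},
\]
where, under $\P$, $M^\P\in\M$ is orthogonal to $X^{c,\P}$ and $K^\P\in\I$.
\end{Corollary}

\begin{proof}
By Theorem \ref{th:DM}, (ii) implies (i). Conversely, that theorem and the Kunita--Watanabe decomposition give (ii) with an integrand $Z^\P$, which satisfies $d[Y,X]_t=\widehat a_tZ^\P_tdt$. By \cite{Kar}, $[Y,X]$ has a version independent of $\P$. As in \cite[Section 3]{PTZ}, we put $Z_t:=\widehat a_t^{\oplus}\,d[Y,X]_t/dt$, using left derivatives and the Moore--Penrose inverse. Then $Z\bullet X^{c,\P}=Z^\P\bullet X^{c,\P}$ under every $\P\in\Pc_0$.
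\end{proof}

\begin{Remark}
Condition (i) is the inequality which dynamic programming yields for the regularised value function in \cite{PTZ}. The corollary shows that the 2BSDE dynamics follow from it and from the axioms on the kernels alone. We do not prove the dynamic programming principle itself for general families $(\Ec^\P)$. That would require assumptions on how they depend on $\P$.
\end{Remark}

\appendix
\section{A technical result for BSDEs}

The following lemma is the monotone stability theorem of Kobylanski \cite{Kob}, localised as in Briand and Hu \cite{BH}. We reproduce the argument because our growth coefficients are random. The filtration is Brownian.

\begin{Lemma}\label{lem:mono}
Let $g^n$ and $g$ be generators with the same $(\alpha,c)$, such that $g^n_t(\omega,\cdot)\to g_t(\omega,\cdot)$ locally uniformly for all $(t,\omega)$. Let $(Y^n,Z^n)$ solve \eqref{eq:intro} with generator $g^n$ and terminal condition $Y^n_T$. If $(Y^n)$ is uniformly bounded and monotone in $n$, then its limit $Y$ solves \eqref{eq:intro} with generator $g$.
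\end{Lemma}

\begin{proof}
Take $\sigma$ in a localising sequence and $C>0$ such that $\int_0^\sigma\alpha_tdt\le C$ and $c\le C$ on $(0,\sigma]$. Define $\psi$ on $\R_+$ by $\psi(0)=\psi'(0)=0$ and $\frac12\psi''=1+8C\psi'$. If $|Y^n|\le L$, It\^o's formula for $\psi(Y^n+L)$ bounds $\E\int_0^\sigma|Z^n|^2dt$ uniformly in $n$. Let $Z$ be a weak limit point of $(Z^n)$ on $(0,\sigma]$.

For $m\ge n$, the difference $Y^m-Y^n$ has a constant sign. Put $V:=|Y^m-Y^n|$, and note that
\[
|g^m(Z^m)-g^n(Z^n)|\le2\alpha+C\big(3|Z^m-Z^n|^2+5|Z^n-Z|^2+5|Z|^2\big).
\]
It\^o's formula for $\psi(V)$ then gives
\[
\E\int_0^\sigma\Big(\frac{\psi''}2-3C\psi'\Big)(V)|Z^m-Z^n|^2dt\le\E[\psi(V_\sigma)]+\E\int_0^\sigma\psi'(V)\big(2\alpha+5C|Z^n-Z|^2+5C|Z|^2\big)dt.
\]
Let $m\to\infty$ along the weakly convergent subsequence. By weak lower semi--continuity and the choice of $\psi$,
\[
\E\int_0^\sigma|Z-Z^n|^2dt\le\E\big[\psi(|Y_\sigma-Y^n_\sigma|)\big]+\E\int_0^\sigma\psi'(|Y-Y^n|)\big(2\alpha+5C|Z|^2\big)dt\underset{n\to\infty}{\longrightarrow}0.
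\]
By Vitali's theorem, $\E\int_0^\sigma|g^n(Z^n)-g(Z)|dt\to0$. We can therefore pass to the limit u.c.p. in the dynamics on $[0,\sigma]$. The limits $Z$ obtained for different $\sigma$ are consistent, which ends the proof.
\end{proof}

\end{document}
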